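# Algebras of minors in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruns and Conca determined the class group, the canonical class and the Gorenstein property of the algebra generated by the $t$-minors of a generic matrix, and the class group and canonical class of the Rees algebra of the ideal $I_t$. They assumed that the characteristic is not exceptional. We remove this hypothesis. Their divisorial formulas hold over every field, but in every exceptional characteristic neither algebra is normal or Cohen–Macaulay, and the algebra of minors has depth $1$. The main step determines, up to a factor $2$, the largest $k$ for which $I_t^k$ is not integrally closed. For $2$-minors we determine all such $k$.

## 1. Introduction

Let $K$ be a field, $X=(x_{ab})$ an $m\times n$ matrix of indeterminates, $S=K[X]$, and $I_j$ the ideal of $j$-minors. Maximal minors are understood in all characteristics [BV], so we fix $1\le t<m\le n$. Put
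$$\mathcal R=\bigoplus_{k\ge0}I_t^kT^k,\qquad \mathcal A=K[\delta T:\delta\text{ a $t$-minor}].$$
The characteristic $p$ of $K$ is called *exceptional* if $0<p\le\min(t,m-t)$.

Let $\gamma_j$ be the valuation on $S$ for which $\gamma_j(f)\ge r$ means $f\in I_j^{(r)}$. Extend it to $S[T]$ by
$$\gamma_j\Big(\sum f_iT^i\Big)=\min_i\big(\gamma_j(f_i)-i(t+1-j)\big).$$
For $1\le j\le t$, let $P_j=\{F\in\mathcal R:\gamma_j(F)>0\}$ and $h_j=(m-j+1)(n-j+1)$. Let $\mathfrak q=fS[T]\cap\mathcal A$, where $f$ is a $(t+1)$-minor. The ring $\mathcal A$ is a polynomial ring unless
$$t>1\quad\text{and}\quad (m,n)\ne(t+1,t+1).\tag{$*$}$$
Condition $(*)$ is automatic in exceptional characteristic.

### Previous results

Put $J_k=\bigcap_{j=1}^t I_j^{(k(t+1-j))}$. De Concini, Eisenbud and Procesi [DEP] proved $I_t^k=J_k$ in characteristic $0$. Bruns and Vetter [BV, Ch. 10] extended this to non-exceptional characteristic. Bruns [B, Thm. 1.3] showed that $J_k$ is the integral closure of $I_t^k$ over every field.

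In non-exceptional characteristic, $\mathcal R$ and $\mathcal A$ are normal and Cohen–Macaulay [B, BC1]. Under the same hypothesis, the main theorem of Bruns and Conca [BC2] states that
$$\operatorname{Cl}(\mathcal R)=\bigoplus_{j=1}^t\mathbb Z[P_j]\cong\mathbb Z^t,\qquad [\omega_{\mathcal R}]=\sum_{j=1}^t(t+2-j-h_j)[P_j],\tag{1}$$
and, assuming $(*)$, that
$$\operatorname{Cl}(\mathcal A)=\mathbb Z[\mathfrak q]\cong\mathbb Z,\qquad[\omega_{\mathcal A}]=(mn-tm-tn)[\mathfrak q].\tag{2}$$
Bruns and Restuccia [BR] generalized the canonical class formula to other normal Cohen–Macaulay Rees algebras. De Stefani, Montaño and Núñez-Betancourt [DMN] proved that $\mathcal R$ is $F$-split for large $p$.

For exceptional characteristic, [BC2] refers to an example in [B] and says that the algebras "can be (and perhaps are always) very far from being Cohen-Macaulay". I know of no earlier general result on this question.

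### New results

**Theorem A.** *Let $p$ be exceptional, and put*
$$\kappa=\Big\lfloor\frac{t-1}{p-1}\Big\rfloor+\Big\lfloor\frac{m-t-1}{p-1}\Big\rfloor\ge2,\qquad \ell=\Big\lfloor\frac{m-2}{p-1}\Big\rfloor\in\{\kappa,\kappa+1\}.$$

1. *$I_t^k$ is not integrally closed for $2\le k\le\kappa$.*
2. *$I_t^k$ is integrally closed for $k\ge2\ell-1$, and in particular for $k>2\kappa$.*
3. *If $t\in\{2,m-2\}$ or $m\le3p-2$, then $I_t^k$ is integrally closed for all $k>\kappa$.*

Thus the decomposition $I_t^k=J_k$ holds over **every** field once $k\ge2m-5$. For $k=2$ it holds if and only if the characteristic is not exceptional.

**Theorem B.** *Let $K$ be any field.*

1. *$\mathcal R$ and $\mathcal A$ are regular in codimension one, and their normalizations are Cohen–Macaulay. Their Weil class groups and canonical classes are given by (1) and, assuming $(*)$, by (2).*
2. *If $p$ is exceptional, then $\dim\mathcal A=mn$ and $\operatorname{depth}\mathcal A=1$. The module $H^1_{\mathcal A_+}(\mathcal A)$ has finite length, and $H^i_{\mathcal A_+}(\mathcal A)=0$ for $i\ne1,mn$.*
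3. *If $p$ is exceptional, the non-normal locus and the non-Cohen–Macaulay locus of $\mathcal R$ both equal $V(\mathfrak N)$, where $\mathfrak N=I_{t-p+1}\oplus\bigoplus_{k>0}I_t^kT^k$. Moreover $\operatorname{depth}\mathcal R_{\mathfrak N}=1$.*
4. *For either algebra, each of the properties normal, seminormal, $(S_2)$ and Cohen–Macaulay is equivalent to the characteristic being non-exceptional. Assuming $(*)$, $\mathcal A$ is Gorenstein if and only if the characteristic is non-exceptional and $mn=t(m+n)$.*

I expect that Theorem A(1) always lists all the failing exponents. Outside the cases in A(3), the range $\kappa<k\le2\ell-2$ is left open. This does not affect Theorem B.

Section 3 translates Theorem A into a question about $\mathrm{GL}_k$-submodules of an exterior algebra. The main new ingredient is Proposition 4.2, a weight inequality proved by a discrete maximum principle. We write $z_+=\max(z,0)$.

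## 2. The integral closures

We use the following facts, valid over every field [BV, Ch. 10; BC3, §2]. A product of minors of sizes $s_1,s_2,\dots$ has $\gamma_j=\sum_i(s_i-j+1)_+$. The standard products of minors with $\gamma_j\ge r$ form a basis of $I_j^{(r)}$. Hence $J_k$ is spanned by products of minors, and its Hilbert function does not depend on $K$.

Let $\mathcal A_k$ be the span of the products of $k$ minors of size $t$. Let $\mathcal B_k$ be the span of the products of $k$ minors whose sizes add up to $kt$, where size $0$ is allowed.

**Lemma 2.1.** *We have $J_k=\mathcal B_kS$ and $\mathcal B_k=\{f\in S_{kt}:\gamma_2(f)\ge k(t-1)\}$. In particular, $I_t^k$ is integrally closed if and only if $\mathcal A_k=\mathcal B_k$.*

*Proof.* Consider a product of minors of sizes $s_1\ge s_2\ge\cdots$, padded with zeros. We claim that it lies in $J_k$ if and only if $s_1+\dots+s_k\ge kt$.

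Sufficiency follows from $\gamma_j\ge\sum_{i\le k}(s_i-j+1)$. Necessity is clear if $s_k\ge t$. Otherwise the condition for $j=s_k+1$ reads $\sum_{i\le k}(s_i-s_k)\ge k(t-s_k)$, which is the claimed inequality.

Laplace expansion now gives $J_k=\mathcal B_kS$. The second equality holds because $\gamma_2$ of a product of minors is its degree minus its number of nonempty factors. Finally, $I_t^k=\mathcal A_kS$. ∎

Let $\overline{\mathcal R}=\bigoplus J_kT^k$ be the normalization of $\mathcal R$. Let $\mathcal V=\bigoplus S_{kt}T^k$ be the Veronese ring, and put
$$\mathcal B=\bigoplus\mathcal B_kT^k=\overline{\mathcal R}\cap\mathcal V.$$
As an intersection of normal domains, $\mathcal B$ is normal. The next lemma is a routine consequence of [BC1].

**Lemma 2.2.** *Over every field, $\overline{\mathcal R}$ and $\mathcal B$ are finitely generated and Cohen–Macaulay.*

*Proof.* Take a diagonal term order. By [BC1], the set of monomials in $\operatorname{in}(I_j^{(r)})$ does not depend on $K$, and the inclusion
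$$\operatorname{in}(J_k)\subseteq\bigcap_j\operatorname{in}\big(I_j^{(k(t+1-j))}\big)$$
is an equality in characteristic $0$. Comparing Hilbert functions, it is an equality over every field.

So the initial algebras of $\overline{\mathcal R}$ and $\mathcal B$ are spanned by the same monomials as those of $\mathcal R$ and $\mathcal A$ in characteristic $0$. These monomials form normal affine semigroups [BC1]. Hochster's theorem and Sagbi deformation [CHV] give the result. ∎

## 3. Translation to representations of $\mathrm{GL}_k$

The equality $\mathcal A_k=\mathcal B_k$ is unaffected by field extension. In Sections 3–6 we therefore take $K$ algebraically closed of characteristic $p>0$. We write $\sigma=p-1$.

Put $V=K^m$, $E=K^k$, $G=\mathrm{GL}(E)$ and
$$\Lambda=\Lambda(m,k)=\textstyle\bigwedge(V\otimes E)\cong(\bigwedge V)^{\otimes k}\cong(\bigwedge E)^{\otimes m}.$$
The monomial basis of the degree $d$ part $\Lambda^d$ is indexed by the $m\times k$ zero-one matrices with $d$ ones. The *support* of a vector is the set of matrices occurring in it. The $G$-weight of a matrix is its vector of column sums. For $i\ne j$, the element $e_{ij}\in\mathfrak{gl}(E)$ acts as the signed sum of all ways of moving a one from column $j$ to column $i$ within a row.

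We use three standard facts.

* **Self-duality.** If the monomial basis is declared orthonormal, then $g^{\mathsf T}$ is adjoint to $g$. So the orthogonal complement of a submodule $N\subseteq\Lambda^d$ is a submodule with the same weights as $\Lambda^d/N$. Simple modules are self-dual for this duality [J, II.2.12], so a simple submodule of $\Lambda^d$ is also a quotient.
* **Complementation.** Exchanging zeros and ones, with suitable signs, gives a linear isomorphism $\Lambda^d\to\Lambda^{mk-d}$. It turns the action of $g$ into $\det(g)^m$ times that of $(g^{\mathsf T})^{-1}$. It preserves submodules, replaces the weight $(a_i)$ by $(m-a_i)$, and replaces $e_{ij}$ by $-e_{ji}$.
* **Skew Howe duality** [D, AR]. In every characteristic, $\operatorname{End}_G(\Lambda)$ is spanned by the operators coming from $\mathrm{GL}(V)$.

Let $\tau=(t,\dots,t)\in\mathbb Z^k$.

**Proposition 3.1.** *$I_t^k$ fails to be integrally closed if and only if $\Lambda^{kt}(m,k)$ has a nonzero $G$-submodule of which $\tau$ is not a weight.*

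*Proof.* The matrix $X$ induces a $G$-equivariant map $\widehat X:\Lambda^{kt}(m,k)\to\Lambda^{kt}(n,k)\otimes S$. On the weight space of $(a_1,\dots,a_k)$ it is $\bigwedge^{a_1}X\otimes\dots\otimes\bigwedge^{a_k}X$. So the matrix entries of $\widehat X$ span $\mathcal B_k$, and its entries on the weight space $\Lambda_\tau$ span $\mathcal A_k$.

Suppose there is no submodule as in the statement. By self-duality, $\Lambda_\tau$ generates $\Lambda^{kt}$. The preimage of $\Lambda^{kt}(n,k)\otimes\mathcal A_k$ under $\widehat X$ is a submodule containing $\Lambda_\tau$, so it is everything. Thus $\mathcal A_k=\mathcal B_k$.

Conversely, suppose there is such a submodule $L$. We may take $L$ simple. Then $\Lambda^{kt}\twoheadrightarrow L\hookrightarrow\Lambda^{kt}$ is a nonzero endomorphism killing $\Lambda_\tau$. Write it as $\sum c_ig_i$ with $g_i\in\mathrm{GL}(V)$. The corresponding combination of evaluations of $S$, at these matrices padded with zero columns, kills $\mathcal A_k$ but not $\mathcal B_k$. Now apply Lemma 2.1. ∎

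So the failing exponents do not depend on $n$. By complementation, they are the same for $t$ and $m-t$.

## 4. A weight inequality

We begin with a version of the classical leading-term argument for lattice words. Let $L,R$ be a basis of $K^2$, so that words in $L,R$ form a basis of $(K^2)^{\otimes d}$. Let $e,f\in\mathfrak{sl}_2$ be the usual operators, with $eR=L$ and $fL=R$. Order words by declaring that the larger of two has $R$ at the last place where they differ.

**Lemma 4.1.** *Let $w\in(K^2)^{\otimes d}$ be a nonzero weight vector, and let $W$ be the largest word in its support.*

1. *If $w$ is fixed by all substitutions $R\mapsto R+cL$, then every prefix of $W$ has at least as many letters $L$ as letters $R$.*
2. *If $ew=0$ and $W=L^aR^b$ with $b>a$, then $a\ge p-1$.*

*Proof.* Write $w=w_R\otimes R+w_L\otimes L$. Either invariance property passes to $w_R$, and it passes to $w_L$ if $w_R=0$. By induction, every prefix of $W$ is the largest word of a weight vector with the same invariance property.

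Part 1 follows because a unipotent-invariant weight vector of a rational $\mathrm{SL}_2$-module has nonnegative weight.

For part 2, let $w'$ be the vector belonging to the prefix $L^aR^{a+1}$. It has weight $-1$ and is killed by $e$, so $ef^sw'=-s^2f^{s-1}w'$. Hence $f^{p-1}w'\ne0$, which requires $a\ge p-1$. ∎

**Proposition 4.2.** *Suppose $m\le\sigma k+1$. Let $v\in\Lambda^d(m,k)$ be a nonzero vector of weight $(a_1,\dots,a_k)$.*

1. *If $e_{1j}v=0$ for all $j>1$, then $a_1\ge\lfloor d/k\rfloor$.*
2. *If $e_{ik}v=0$ for all $i<k$, then $a_k\le\lceil d/k\rceil$.*

*Proof.* Part 2 follows from part 1 by complementing and reversing the order of the columns. For part 1, put $c=a_1+1$ and suppose, for a contradiction, that $d\ge ck$. Then $k\ge2$.

**Step 1: the leading matrix.** The vectors of degree $d$ with first weight coordinate $a_1$ that are killed by all $e_{1j}$ form a module for $\mathrm{GL}(V)\times\mathrm{GL}_{k-1}$. We may therefore replace $v$ by an eigenvector of the upper triangular Borel subgroup of this group. Then $a_2\ge\dots\ge a_k$, and $d\ge ck$ gives $a_2>a_1$.

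Read matrices row by row, and declare that the larger of two has a one at the last place where they differ. Let $M$ be the largest matrix in the support of $v$. Let $b_x(j)$ be the number of ones among the first $j$ entries of row $x$ of $M$, and put
$$F(x,j)=b_1(j)+\dots+b_x(j).$$

Fix two adjacent columns. The matrices that agree with $M$ elsewhere and have the same row sums span a direct summand $(K^2)^{\otimes d'}$ for the corresponding $\mathrm{SL}_2$. Its letters are the row patterns $L=10$ and $R=01$. The word of $M$ is the largest word in the projection of $v$ to this summand. The same holds, up to signs of basis vectors, for two adjacent rows. Lemma 4.1(1) gives
$$b_1(j)\ge b_2(j)\ge\dots\ge b_m(j)\qquad(0\le j\le k),\tag{3}$$
$$F(x,j-1)+F(x,j+1)\le2F(x,j)\qquad(0\le x\le m,\ 2\le j<k).\tag{4}$$

Let $s$ be the number of rows of $M$ beginning with $11$. By (3), the word of the first two columns is $L^{a_1-s}R^{a_2-s}$. Since $e_{12}v=0$, Lemma 4.1(2) gives
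$$s\le a_1-\sigma.\tag{5}$$

**Step 2: concavity in one of two directions.** For $0\le r\le j\le k$, put
$$H(r,j)=\sum_{y=1}^m(b_y(j)-r)_+.$$
Note that $H(r,j)\ge F(x,j)-rx$ for every $x$. We claim that, for $2\le j<k$ and $0\le r<j$, at least one of the following holds:
$$H(r,j-1)+H(r,j+1)\le2H(r,j),\tag{6}$$
$$r\ge1\quad\text{and}\quad H(r-1,j-1)+H(r+1,j+1)\le2H(r,j).\tag{7}$$

Let $x$ be the number of rows $y$ with $b_y(j+1)\ge r+1$. By (3) these are the first $x$ rows, so
$$H(r,j+1)=F(x,j+1)-rx,\qquad H(r+1,j+1)=F(x,j+1)-(r+1)x.$$
Moreover $b_y(j-1)\ge r-1$ for $y\le x$, and $b_y(j-1)\le r$ for $y>x$. There are two cases.

* If $b_y(j-1)\ge r$ for all $y\le x$, then $H(r,j-1)=F(x,j-1)-rx$.
* Otherwise $r\ge1$, and (3) gives $b_y(j-1)\le r-1$ for all $y>x$. Then $H(r-1,j-1)=F(x,j-1)-(r-1)x$.

Accordingly, the left side of (6) or of (7) equals $F(x,j-1)+F(x,j+1)-2rx$. By (4), this is at most $2(F(x,j)-rx)\le2H(r,j)$. The claim follows.

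**Step 3: the maximum principle.** Put
$$\Phi(r,j)=H(r,j)-(j-r)(c-\sigma r).$$
The subtracted function is affine along both directions $(0,1)$ and $(1,1)$. So Step 2 holds with $\Phi$ in place of $H$.

Clearly $\Phi(j,j)=0$. We also have $\Phi(r,k)\ge0$. This is obvious if $c-\sigma r\le0$. If $c-\sigma r\ge1$, then
$$H(r,k)\ge d-rm\ge ck-r(\sigma k+1)=k(c-\sigma r)-r\ge(k-r)(c-\sigma r).$$
Finally, by (5),
$$\Phi(1,2)=s-c+\sigma\le-1=\Phi(0,1).\tag{8}$$

Among the points where $\Phi$ is minimal, choose $(r,j)$ with $j$ largest. The minimum is negative, so $r<j<k$. By (8), $(r,j)\ne(0,1)$, so $j\ge2$. Step 2 now shows that $\Phi$ is also minimal at $(r,j+1)$ or at $(r+1,j+1)$. This contradicts the choice of $j$. ∎

## 5. Proof of Theorem A(2) and A(3)

Write $L(\lambda)$ for the simple $G$-module of highest weight $\lambda$. A weight $\alpha$ is *restricted* if $0\le\alpha_i-\alpha_{i+1}<p$ for all $i$. We use two theorems.

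* **Steinberg** [J, II.3.17]. If $\alpha$ is restricted and $\nu$ is dominant, then $L(\alpha+p\nu)\cong L(\alpha)\otimes L(\nu)^{(1)}$. The Lie algebra acts trivially on the Frobenius twist $L(\nu)^{(1)}$.
* **Suprunenko** [S]; see also [P]. In type A and for every $p$, if $\alpha$ is restricted, then every dominant weight $\beta\le\alpha$ is a weight of $L(\alpha)$.

Suppose $I_t^k$ is not integrally closed. By Proposition 3.1, $\Lambda^{kt}$ contains a simple module $L=L(\alpha)\otimes L(\nu)^{(1)}$ without the weight $\tau$. Let $v\in L$ be the tensor product of a highest weight vector of the first factor and a *lowest* weight vector of the second. Then
$$e_{ij}v=0\quad\text{for all }i<j.$$
The weight of $v$ is $a=\alpha+p\nu^{\rm rev}$, where $\nu^{\rm rev}=(\nu_k,\dots,\nu_1)$. Put $s_j=\sum_{i\le j}(a_i-t)$, so that $s_0=s_k=0$.

**Some $s_j$ is negative.** The weight $\beta=\tau-p\nu^{\rm rev}$ is dominant, and $\alpha-\beta=a-\tau$. If all $s_j$ were nonnegative, then $\beta\le\alpha$. So $\beta$ would be a weight of $L(\alpha)$, and $\tau$ would be a weight of $L$.

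### Proof of A(2)

Let $j$ be the first and $j'$ the last index at which the partial sum is negative. Then $a_j\le t-1$, and
$$a_j+\dots+a_k\ge a_j+t(k-j)+1\ge(a_j+1)(k-j+1).$$
In $\Lambda(m,j-1)\otimes\Lambda(m,k-j+1)$, take a nonzero coefficient of $v$ with respect to the monomial basis of the first factor. It is killed by $e_{ji}$ for all $i>j$, and it violates the conclusion of Proposition 4.2(1). Hence $m\ge\sigma(k-j+1)+2$, that is, $k-j+1\le\ell$.

Similarly, $a_{j'+1}\ge t+1$ and
$$a_1+\dots+a_{j'+1}\le tj'-1+a_{j'+1}\le(a_{j'+1}-1)(j'+1).$$
Proposition 4.2(2), applied to the first $j'+1$ columns, gives $j'+1\le\ell$. Since $j\le j'$, adding the two bounds gives $k+2\le2\ell$. ∎

### Proof of A(3)

If $m\le3p-2$, then $\kappa=\ell=2$ and A(2) applies. By the symmetry $t\leftrightarrow m-t$, it remains to treat $t=2$. Then $p=2$ and $\kappa=m-2$, so we must show that $m\ge k+2$.

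Keep $v$, and now let $j$ be the last index at which $s_j$ is minimal. Then $j<k$ and
$$a_{j+1}\ge3,\qquad \sum_{l\le j}a_l\le2j-1,\qquad\sum_{l>j}a_l\ge2(k-j)+1.$$
Choose $i\le j$ with $a_i\le1$. If $a_i=0$, then $e_{i,j+1}$ would be injective on the weight space of $v$. So $a_i=1$.

Regard columns as sets of rows. Let $M$ be in the support of $v$, with column $i$ equal to $\{y\}$, and let $z\ne y$ belong to a column $l>j$. Consider the coefficient in $e_{il}v=0$ of the matrix obtained by moving $z$ to column $i$. Besides $M$, the only possible contributor is the matrix obtained from $M$ by exchanging $y$ and $z$ between columns $i$ and $l$. Therefore:

(E) *The row $y$ does not belong to column $l$, and the exchanged matrix is in the support of $v$.*

We claim that in every matrix of the support, the columns after $j$ are pairwise disjoint. Suppose $z$ lies in two of them. After at most one exchange, column $i$ is $\{z\}$ and $z$ still lies in a column $l>j$. By (E), column $l$ is $\{z\}$, so $l\ne j+1$. Exchange $z$ in column $i$ with an element $w\ne z$ of column $j+1$. Then exchange $w$ with the $z$ in column $l$. Now column $i$ is $\{z\}$, while column $j+1$ contains $z$ and other elements. This contradicts (E).

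Fix a matrix in the support. Let $\Pi$ be the set of positions of its ones in the columns after $j$, omitting three in column $j+1$. These positions lie in distinct rows, and $|\Pi|\ge2(k-j)-2$.

Contract $v$ by the dual basis vectors at the positions in $\Pi$. This commutes with $e_{l,j+1}$ for $l\le j$. We obtain a nonzero $v'\in\Lambda(m,j+1)$ killed by these operators, with last weight coordinate $3$. By the claim, no matrix in the support of $v'$ has a one in its last column in a row meeting $\Pi$. So the operators $e_{l,j+1}$ do not affect those rows.

Take a nonzero coefficient of $v'$ with respect to those rows. It lies in $\Lambda(m-|\Pi|,j+1)$, is killed by all $e_{l,j+1}$, has last weight coordinate $3$, and has degree at most $2(j+1)$. Proposition 4.2(2) forces $m-|\Pi|\ge j+3$. Hence $m\ge2k-j+1\ge k+2$. ∎

## 6. Proof of Theorem A(1)

Let $2\le k\le\kappa$. Both summands of $\kappa$ are positive, so there is an $i$ with
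$$0<i<k,\qquad\sigma i\le t-1,\qquad\sigma(k-i)\le m-t-1.$$
Put $W=\bigwedge^iE$. Let $Y$ be the Grassmannian with $H^0(Y,\mathcal O(1))=W$. Its canonical bundle is $\omega_Y=\mathcal O(-k)$.

The variety $Y$ is Frobenius split [MR]. So the Frobenius trace $F_*\omega_Y\to\omega_Y$, which is dual to $\mathcal O_Y\to F_*\mathcal O_Y$, is split surjective [BK, §1.3]. The trace is $\mathrm{SL}(E)$-equivariant. Twisting by $\mathcal O(k+1)$ and taking sections gives a linear equivariant surjection
$$H^0(Y,\mathcal O(\sigma k+p))\twoheadrightarrow W^{(1)}.$$
By projective normality, the source is a quotient of $W^{\otimes(\sigma k+p)}$. Moving $p-2$ tensor factors to the other side gives a nonzero map
$$W^{\otimes(\sigma k+2)}\otimes{\det}^{\,t-1-\sigma i}\longrightarrow W^{(1)}\otimes(W^*)^{\otimes(p-2)}\otimes{\det}^{\,t-1}.\tag{9}$$
Scalar matrices act by the same character on both sides, so (9) is $G$-equivariant.

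The source of (9) is a direct summand of some $\Lambda^d(m,k)\subseteq(\bigwedge E)^{\otimes m}$. Indeed, take $\sigma k+2$ rows with $i$ ones each, $t-1-\sigma i$ full rows, and $m-t-1-\sigma(k-i)$ empty rows.

Every weight of the target of (9) has $i$ coordinates at least $t+1$, and $k-i$ coordinates at most $t-1$. By self-duality, $\Lambda^d$ has a nonzero submodule $Q$ all of whose weights have this property.

If $d\le kt$, then $Q\wedge\Lambda^{kt-d}$ is a nonzero submodule of $\Lambda^{kt}$, and each of its weights has a coordinate at least $t+1$. If $d\ge kt$, contracting $Q$ by $(\Lambda^{d-kt})^*$ gives a nonzero submodule of $\Lambda^{kt}$, and each of its weights has a coordinate at most $t-1$. In both cases $\tau$ does not occur, and Proposition 3.1 applies. ∎

## 7. Proof of Theorem B

Let $K$ again be arbitrary. By Theorem A(2) and [BV], $\mathcal A_k=\mathcal B_k$ for large $k$. So $\mathcal B$ is finite and birational over $\mathcal A$, and is its normalization.

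If $f$ is a $(t+1)$-minor, then $\gamma_2(f^tT^{t+1})=1$. By Lemma 2.1, a high power of $f^tT^{t+1}$ multiplies any given element of $\mathcal V$ into $\mathcal B$. So $\mathcal B$ and $\mathcal V$ have the same fraction field, and $\dim\mathcal A=mn$.

### Part 2

By Theorem A, $\mathcal B/\mathcal A$ is nonzero and has finite length. Since $\mathcal B$ is Cohen–Macaulay, the sequence
$$0\to\mathcal A\to\mathcal B\to\mathcal B/\mathcal A\to0$$
gives $H^1_{\mathcal A_+}(\mathcal A)\cong\mathcal B/\mathcal A$, and $H^i_{\mathcal A_+}(\mathcal A)=0$ for $i\ne1,mn$.

### Part 3

By Theorem A(2), the module $C=\overline{\mathcal R}/\mathcal R=\bigoplus_kJ_k/I_t^k$ is finite over $S$ and is killed by a power of $\bigoplus_{k>0}I_t^kT^k$. We compute its support over $S$.

Let $\mathfrak P\subset S$ be a prime, and let $r$ be the rank of $X$ modulo $\mathfrak P$. If $r\ge t$, then $C_{\mathfrak P}=0$. If $r<t$, invert an $r$-minor outside $\mathfrak P$ and let $Z$ be its Schur complement. Then $S$ becomes a localized polynomial ring over $K[Z]$, the matrix $Z$ is generic of size $(m-r)\times(n-r)$, and $I_t$ becomes $I_{t-r}(Z)$. The entries of $Z$ lie in $\mathfrak PS_{\mathfrak P}$.

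Integral closure commutes with polynomial extension and localization, and $K[Z]_{(Z)}\to S_{\mathfrak P}$ is faithfully flat. So $C_{\mathfrak P}\ne0$ exactly when some power of the homogeneous ideal $I_{t-r}(Z)$ is not integrally closed. By Theorem A(1) and [BV], this means $p\le\min(t-r,m-t)$, that is, $r\le t-p$.

Hence $\operatorname{Supp}_{\mathcal R}C=V(\mathfrak N)$, and this is the non-normal locus. The prime $\mathfrak N$ has height $h_{t-p+1}+1\ge2$. As in part 2,
$$H^1_{\mathfrak N}(\mathcal R_{\mathfrak N})\cong C_{\mathfrak N}\ne0.$$
So $\mathcal R_{\mathfrak N}$ has depth $1$, and $\mathcal R$ is not Cohen–Macaulay at any point of $V(\mathfrak N)$. Elsewhere it agrees with the Cohen–Macaulay ring $\overline{\mathcal R}$.

### Part 1

Both algebras agree with their normalizations outside codimension two. So they are regular in codimension one, and they have the same Weil class groups and canonical modules as their normalizations. The normalizations are Cohen–Macaulay by Lemma 2.2.

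It remains to verify (1) for $\overline{\mathcal R}$ and (2) for $\mathcal B$. We find the prime divisors as in [BC2]. We then use that the canonical module, viewed as a divisorial ideal, has class $-[\operatorname{div}\eta]$ for any nonzero rational top differential form $\eta$.

We need the following characteristic-free fact [BC2, Lemma 2.1 and its proof]. Let $D$ be a normal Noetherian domain, and let $v_1,\dots,v_s$ be discrete valuations of its fraction field. Suppose that $D'=\{F\in D:v_j(F)\ge0\text{ for all }j\}$ has the same fraction field, and let $Q_j$ be the centre of $v_j$ on $D'$. Assume that for each $j$:

* there is $y_j\in D$ with $v_j(y_j)<0$ and $v_i(y_j)\ge0$ for $i\ne j$;
* $\operatorname{ht}Q_jD\ge2$.

Then the prime divisors of $D'$ are those of $D$ together with $v_1,\dots,v_s$.

**The Rees algebra.** Take $D=S[T]$ and $v_j=\gamma_j$ for $1\le j\le t$. Put $y_j=g^c\Delta^{t-j}T^{m-j}$, where $g$ is a $(j-1)$-minor, $\Delta$ is an $m$-minor and $c\gg0$. Then
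$$\gamma_i(y_j)=c(j-i)_++(i-j-1)(m-t),$$
which has the required signs. Also $Q_jD\supseteq I_j$ has height at least $2$. Since $S[T]$ is factorial with unit group $K^*$, the class group is free on the $[P_j]$.

Let $\eta=\bigwedge dx_{ab}\wedge dT$. It has no zeros or poles on $\operatorname{Spec}S[T]$. Fix $j$, and let $z_1,\dots,z_{h_j}$ be the entries of the Schur complement of the upper left $(j-1)$-minor. Take as coordinates the entries of $X$ in the first $j-1$ rows or columns, together with
$$z_1,\quad z_2/z_1,\ \dots,\ z_{h_j}/z_1,\quad Tz_1^{t+1-j}.$$
In these coordinates $\gamma_j$ is the $z_1$-adic valuation, and $\eta$ has order $h_j-1-(t+1-j)$. This proves (1).

**The algebra of minors.** Assume $(*)$. Take $D=\mathcal V$ and the single valuation $\gamma_2$, with centre $\mathfrak p$ on $\mathcal B$. We have $\gamma_2(x_{11}^tT)=1-t<0$. For two distinct $(t+1)$-minors $f_1,f_2$, the elements $f_i^tT^{t+1}\in\mathfrak p$ generate an ideal of height $2$ in $\mathcal V$. So the quoted fact applies.

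Put $u_{ab}=x_{ab}/x_{11}$ for $(a,b)\ne(1,1)$, and $U=x_{11}^tT$. Then $\mathcal V[U^{-1}]=K[u_{ab},U^{\pm1}]$. The prime divisors of $\mathcal B$ are those of this factorial ring, together with $\mathfrak p$ and the divisor $\mathfrak r$ of the $x_{11}$-adic valuation. So the class group is generated by $[\mathfrak r]$ and $[\mathfrak p]$, with the single relation given by
$$\operatorname{div}U=t\,\mathfrak r-(t-1)\mathfrak p.$$
It is therefore isomorphic to $\mathbb Z$, via $[\mathfrak r]\mapsto1-t$ and $[\mathfrak p]\mapsto-t$. Since
$$\operatorname{div}(f/x_{11}^{t+1})=\mathfrak q-(t+1)\mathfrak r+t\,\mathfrak p,$$
the class $[\mathfrak q]$ maps to $1$.

Take $\eta=\bigwedge du_{ab}\wedge dU/U$. It has order $-mn$ along $\mathfrak r$, as for the usual form on $\mathbb P^{mn-1}$. To compute its order along $\mathfrak p$, let $z_1,\dots,z_{h_2}$ be the elements $u_{ab}-u_{a1}u_{1b}$ with $a,b\ge2$. In the coordinates
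$$u_{a1},\quad u_{1b},\quad z_1,\quad z_i/z_1\ (i\ge2),\quad Uz_1^{t-1},$$
the valuation $\gamma_2$ is $z_1$-adic, and $\eta$ has order $h_2-1=mn-m-n$. So the canonical class maps to
$$mn(1-t)+t(mn-m-n)=mn-tm-tn.$$
This proves (2).

### Part 4

In non-exceptional characteristic, both algebras are normal and Cohen–Macaulay. In exceptional characteristic, parts 2 and 3 show that neither satisfies $(S_2)$.

For seminormality, let $k$ be the largest exponent with $\mathcal A_k\ne\mathcal B_k$, and take $g\in\mathcal B_k\setminus\mathcal A_k$. Then $gT^k$ lies in both normalizations but in neither algebra, while its square and cube lie in both algebras. So neither is seminormal.

Finally, a Gorenstein ring is Cohen–Macaulay, so the Gorenstein criterion follows from (2). ∎

## References

[AR] A. M. Adamovich, G. L. Rybnikov, *Tilting modules for classical groups and Howe duality in positive characteristic*, Transform. Groups 1 (1996), 1–34.

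[B] W. Bruns, *Algebras defined by powers of determinantal ideals*, J. Algebra 142 (1991), 150–163.

[BC1] W. Bruns, A. Conca, *KRS and powers of determinantal ideals*, Compositio Math. 111 (1998), 111–122.

[BC2] W. Bruns, A. Conca, *Algebras of minors*, J. Algebra 246 (2001), 311–330; arXiv:math/0101117.

[BC3] W. Bruns, A. Conca, *Gröbner bases and determinantal ideals*, arXiv:math/0302058.

[BK] M. Brion, S. Kumar, *Frobenius Splitting Methods in Geometry and Representation Theory*, Birkhäuser, 2005.

[BR] W. Bruns, G. Restuccia, *Canonical modules of Rees algebras*, arXiv:math/0208217.

[BV] W. Bruns, U. Vetter, *Determinantal Rings*, Lecture Notes in Math. 1327, Springer, 1988.

[CHV] A. Conca, J. Herzog, G. Valla, *Sagbi bases with applications to blow-up algebras*, J. Reine Angew. Math. 474 (1996), 113–138.

[D] S. Donkin, *On tilting modules for algebraic groups*, Math. Z. 212 (1993), 39–60.

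[DEP] C. De Concini, D. Eisenbud, C. Procesi, *Young diagrams and determinantal varieties*, Invent. Math. 56 (1980), 129–165.

[DMN] A. De Stefani, J. Montaño, L. Núñez-Betancourt, *Blowup algebras of determinantal ideals in prime characteristic*, arXiv:2109.00592.

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[MR] V. B. Mehta, A. Ramanathan, *Frobenius splitting and cohomology vanishing for Schubert varieties*, Ann. of Math. 122 (1985), 27–40.

[P] A. A. Premet, *Weights of infinitesimally irreducible representations of Chevalley groups over a field of prime characteristic*, Math. USSR-Sb. 61 (1988), 167–183.

[S] I. D. Suprunenko, *The invariance of the set of weights of irreducible representations of algebraic groups and Lie algebras of type $A_l$ with restricted weights under reduction modulo $p$* (Russian), Vestsi Akad. Navuk BSSR Ser. Fiz.-Mat. Navuk (1983), no. 2, 18–22.
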